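\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\begin{center}
{\bf NEUTRINO OSCILLATIONS AND THE MINIMAL $\beta$-DECAY MASS\\
FOR ANY NUMBER OF NEUTRINOS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For three neutrinos, oscillation parameters imply $m_\beta\geq 8.7$ meV.
We prove that the same bound holds for any number of sterile neutrinos, with
any masses and mixing, if the $\bar\nu_e$ survival probability does not exceed
its normal-ordering value at three points in the Daya Bay and JUNO ranges of
$L/E$. We also obtain a sharp bound on the whole integral $\beta$-spectrum and
an explicit bound on $m_\beta$ in terms of two event rates.
\end{abstract}

\section{Introduction}

Oscillations of atmospheric, solar and reactor neutrinos \cite{Disc} show that
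neutrinos are massive. The review \cite{Bil} stressed that the evidence for
oscillations is model independent, and it formulated mixing for an arbitrary
number of sterile fields. Its numerical conclusions, however, were drawn for
three neutrinos, and for $\beta$-decay it gave only an upper limit.

Today the effective $\beta$-decay mass satisfies $m_\beta<0.45$ eV
\cite{Katrin}, and oscillation data give a lower bound of about 9 meV
\cite{P8}. The lower bound is a guaranteed target for direct searches, but it
comes from a three-neutrino fit. Sterile states could lie below, between or
close to the known ones and produce part of the observed deficits. Their effect
on $m_\beta$ has been studied in particular schemes \cite{Ster}. The best bound
known to us which needs only one value of $L/E$ and no assumption on the
spectrum is the extended Margolus--Levitin inequality \cite{ML,GLM,HS}. It is
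saturated only by two-level spectra. At a typical Daya Bay point it gives
about 7.4 meV.

We show that the exact three-neutrino value can be recovered without assuming
three neutrinos. We will prove the following.
I.~If the survival probability lies on or below the normal-ordering curve, so
does the integral $\beta$-spectrum, at every threshold.
II.~For $m_\beta$ three values of $L/E$ are enough, and the bound is attained
only by three-neutrino mixing. This is our main result.
III.~Two event rates, measured with finite resolution, give an explicit bound
within a few per cent of the exact one.

\section{Basics of neutrino survival and $\beta$-decay}

We consider $3+n_s$ Dirac or Majorana neutrinos with standard interactions and
a unitary mixing matrix $U$. We assume the standard oscillation formula
\cite{Bil}. The number $n_s$, the masses $m_k$ and the matrix $U$ are otherwise
arbitrary. For a function $f$ of the squared mass $\lambda$ we write
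\begin{equation}\label{av}
\av{f}=\sum_{k=1}^{3+n_s}|U_{ek}|^2 f(m_k^2).
\end{equation}
The vacuum survival amplitude and probability of $\nu_e$ or $\bar\nu_e$ are
\begin{equation}\label{AP}
A(x)=\av{e^{-i\lambda x}},\qquad P(x)=|A(x)|^2,\qquad
x=\frac{L}{2E}\simeq 2534~{\rm eV}^{-2}\,\frac{L/E}{\rm km/MeV}.
\end{equation}
The same weights govern $\beta$-decay. The effective mass and, up to a constant
factor, the number of electrons within an energy $\epsilon$ of the zero-mass
endpoint are
\begin{equation}\label{beta}
m_\beta^2=\av{\lambda},\qquad
N(\epsilon)=\av{(\epsilon^2-\lambda)_+^{3/2}},
\end{equation}
where $z_+=\max(z,0)$. The probability depends only on mass-squared
differences. All bounds below therefore remain true if $m_k^2$ is replaced by
$m_k^2-m_0^2$, where $m_0$ is the lightest mass.

We will compare the unknown spectrum with a {\em reference spectrum}: three
normally ordered neutrinos with squared masses
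$(\ell_1,\ell_2,\ell_3)=(0,d,D)$ and weights $w_1+w_2+w_3=1$. Its averages and
probabilities carry the index 0. Thus
\begin{equation}\label{ref}
A_0(x)=w_1+w_2e^{-idx}+w_3e^{-iDx},\qquad
m_{\rm NO}^2\equiv\av{\lambda}_0=w_2d+w_3D.
\end{equation}
The reference spectrum only supplies a comparison curve $P_0=|A_0|^2$. We do
not assume that it is the true one. The central values of JUNO \cite{JUNO} and
Daya Bay \cite{DB} correspond to
\begin{equation}\label{fit}
d=7.388\cdot10^{-5}~{\rm eV}^2,\quad D=2.509\cdot10^{-3}~{\rm eV}^2,\quad
w_2=0.297,\quad w_3=0.0217,
\end{equation}
which give $w_1=0.681$ and $m_{\rm NO}=8.74$ meV.

Let us choose points $x_j>0$, coefficients $C_j>0$ and phases $\eta_j$, and put
\begin{equation}\label{F}
F(\lambda)=\sum_jF_j(\lambda),\qquad
F_j(\lambda)=C_j\,[\cos\eta_j-\cos(\lambda x_j-\eta_j)].
\end{equation}
Since $\av{\cos(\lambda x-\eta)}={\rm Re}\,[e^{i\eta}A(x)]\leq\sqrt{P(x)}$, we
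have
\begin{equation}\label{dual}
\av{F}\geq\sum_jC_j\Big[\cos\eta_j-\sqrt{P(x_j)}\Big].
\end{equation}
Equality holds if and only if $A(x_j)=|A(x_j)|e^{-i\eta_j}$ for all $j$. Thus,
{\em every function (\ref{F}) with $F(\lambda)\leq\lambda$ for $\lambda\geq0$
turns upper bounds on $P$ into a lower bound on $m_\beta$.}

For a single point this tangent-line method is due to Margolus and Levitin
\cite{ML} and to Giovannetti, Lloyd and Maccone \cite{GLM}. H\"ornedal and
S\"onnerborn \cite{HS} proved the optimal one-point inequality, which in our
notation is
\begin{equation}\label{HS}
m_\beta^2\,x\geq\min_{z^2\leq P(x)}\frac{1+z}{2}\,
\arccos\frac{2P(x)-1-z^2}{1-z^2}.
\end{equation}
They also showed that only two-level spectra saturate it. Other moments and
truncated moments were treated in \cite{Mom}, and the energy needed to keep $P$
small over a window in \cite{Rev}. Such speed limits were applied to neutrino
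evolution in \cite{QSLnu}. To reach $m_{\rm NO}$ we need a function $F$ which
touches the line $\lambda$ at all three reference masses.

\section{Model independent evidence for a minimal mass}

\begin{center}
{\bf I. The whole survival curve}
\end{center}

{\em Let $w_1>1/2$ and $P(x)\leq P_0(x)$ for all $x>0$. Then for every
continuous, convex, non-increasing function $g$ on $[0,\infty)$}
\begin{equation}\label{order}
\av{g}\leq\av{g}_0 .
\end{equation}
{\em In particular,}
\begin{equation}\label{cor}
N(\epsilon)\leq N_0(\epsilon)~~\mbox{for all }\epsilon,\qquad
m_\beta\geq m_{\rm NO},\qquad
\sum_k|U_{ek}|^2m_k\geq w_2\sqrt d+w_3\sqrt D .
\end{equation}

To prove this we expand $1/A_0$ in a geometric series in $(A_0-w_1)/w_1$:
\begin{equation}\label{inv}
\frac1{A_0(x)}=\sum_nb_ne^{-i\kappa_nx},\qquad \kappa_n\geq0,\qquad
\sum_n|b_n|\leq\frac{1}{2w_1-1}.
\end{equation}
When this series is multiplied by $A_0$, all terms cancel except the constant.
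Hence for any bounded function $f$ on $[0,\infty)$
\begin{equation}\label{conv}
\sum_{n,i}b_nw_i\,f(\kappa_n+\ell_i)=f(0).
\end{equation}
For $t>0$ let us introduce the non-negative integrable function
\begin{equation}\label{V}
V_t(x)=\frac2\pi\sum_iw_i\,\frac{1-\cos[(t-\ell_i)_+x]}{x^2}.
\end{equation}
Fej\'er's integral
$\frac2\pi\int_0^\infty x^{-2}(1-\cos sx)\cos\lambda x\,{\rm d}x=(s-\lambda)_+$,
valid for $s,\lambda\geq0$, gives
\begin{equation}\label{Vcos}
\int_0^\infty V_t(x)\cos\lambda x\,{\rm d}x=\sum_iw_i(t-\ell_i-\lambda)_+
\qquad(\lambda\geq0).
\end{equation}
We replace $\lambda$ by $\lambda+\kappa_n\geq0$, multiply by $b_n$ and sum over
$n$. The sum and the integral converge absolutely, and from (\ref{conv}) we find
\begin{equation}
\int_0^\infty V_t(x)\,{\rm Re}\,\frac{e^{-i\lambda x}}{A_0(x)}\,{\rm d}x
=(t-\lambda)_+ .
\end{equation}
Averaging over the unknown spectrum we obtain, with no assumption on $P$,
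\begin{equation}\label{master}
\av{(t-\lambda)_+}=\int_0^\infty V_t\;{\rm Re}\,\frac{A}{A_0}\;{\rm d}x
\leq\int_0^\infty V_t\,\sqrt{\frac{P}{P_0}}\;{\rm d}x .
\end{equation}
If $P\leq P_0$, the right-hand side is at most $\int V_t\,{\rm d}x$. By
(\ref{Vcos}) this equals $\av{(t-\lambda)_+}_0$.

Now take $T$ larger than all squared masses of both spectra. On $[0,T]$ any
admissible $g$ can be written as
$g(\lambda)=g(T)+\int(t-\lambda)_+\,{\rm d}\omega(t)$ with a non-negative measure
$\omega$ on $(0,T]$. This proves (\ref{order}). The choices
$g=(\epsilon^2-\lambda)_+^{3/2}$, $-\lambda$ and $-\sqrt\lambda$ give
(\ref{cor}).

The reference spectrum saturates all these inequalities at once. The threshold
$1/2$ cannot be lowered: for two levels with $w_1<1/2$, exchanging the weights
preserves $P$ and decreases $m_\beta$. The bound on $N(\epsilon)$ survives
summation over molecular final states and folding with a monotonic transmission
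function, since both are superpositions of $N$ with positive weights.

The condition $w_1>1/2$ makes $A_0$ a minimum-phase function, a standard notion
in signal theory and phase retrieval \cite{MinPh}. The particular case
$g=-\lambda$ can also be obtained from the modulus--phase dispersion relation,
which goes back to Khalfin \cite{Kh} for survival amplitudes. The point of
(\ref{order}) is that it holds for all convex non-increasing $g$, and so
controls the shape of the endpoint.

\begin{center}
{\bf II. Three values of $L/E$}
\end{center}

No experiment covers all $x$. We now show that for $m_\beta$ nothing is lost if
only three points are used. Let the reference parameters satisfy
\begin{equation}\label{box}
\frac14\leq w_2\leq\frac13,\qquad 0<w_3\leq\frac1{40},\qquad
0<r\equiv\frac dD\leq\frac1{30}.
\end{equation}
This region contains the values (\ref{fit}) together with their $3\sigma$
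ranges.

{\em There exist points $x_1,x_2,x_3$ and positive coefficients $C_1,C_2,C_3$,
which depend only on the reference parameters and satisfy}
\begin{equation}\label{win}
\begin{gathered}
2.4\leq x_1d\leq2.64,\qquad 2.86\leq x_2d\leq3.1,\qquad 2.2\leq x_3D\leq2.45,\\
C_1+C_2<0.77\,d,\qquad C_3<0.65\,D,
\end{gathered}
\end{equation}
{\em such that for any number of neutrinos, any masses and any mixing}
\begin{equation}\label{main}
m_\beta^2\geq\Big\langle\min\Big(\lambda,\frac54D\Big)\Big\rangle\geq
m_{\rm NO}^2-\sum_{j=1}^3C_j\Big[\sqrt{P(x_j)}-\sqrt{P_0(x_j)}\Big].
\end{equation}
{\em If $P(x_j)\leq P_0(x_j)$ for $j=1,2,3$, then $m_\beta\geq m_{\rm NO}$. In
this case $m_\beta=m_{\rm NO}$ only if $\nu_e$ contains exactly the squared
masses $0,d,D$ with the weights $w_1,w_2,w_3$.}

We will construct a function (\ref{F}) with
$A_0(x_j)=|A_0(x_j)|e^{-i\eta_j}$ such that, for $\lambda\geq0$,
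\begin{equation}\label{goal}
F(\lambda)\leq\min\Big(\lambda,\frac54D\Big),\qquad
F(\lambda)=\lambda~\mbox{ exactly for }~\lambda=0,d,D.
\end{equation}
The idea is to place $x_1$ and $x_2$ at troughs of the fast oscillation. The
terms $F_1$ and $F_2$ then have their absolute maxima at $\lambda=D$, and the
solar and atmospheric scales can be treated separately with no expansion in $r$
or $w_3$.

{\em The solar points.} Put $\tau=w_2/w_1$. From (\ref{box}) we have
$1/3<\tau<0.52$. For $2.4\leq\phi\leq3.1$ let us write
$w_1+w_2e^{-i\phi}=Be^{-i\eta}$ with $B>0$ and $|\eta|<\pi/2$. Then
\begin{equation}
\tan\eta=\frac{\tau\sin\phi}{1+\tau\cos\phi},\qquad
\frac{{\rm d}\eta}{{\rm d}\phi}=
\frac{\tau(\tau+\cos\phi)}{1+2\tau\cos\phi+\tau^2}<0 .
\end{equation}
Setting $\phi=2.4$ and $\tau=0.52$ in the first formula we find $0<\eta<0.52$.

The function $\phi/r-\eta(\phi)$ grows by more than $7.2>2\pi$ on each of the
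intervals $[2.4,2.64]$ and $[2.86,3.1]$. We can therefore choose $\phi_1$ in
the first interval and $\phi_2$ in the second so that
\begin{equation}\label{trough}
\phi_j/r-\eta_j=\pi\pmod{2\pi},\qquad \eta_j=\eta(\phi_j).
\end{equation}
We put $x_j=\phi_j/d$. Then $A_0(x_j)=(B-w_3)e^{-i\eta_j}$ with
$B\geq w_1-w_2>w_3$, so the phases are the required ones.

Let us introduce $y=\lambda/d$ and
\begin{equation}
s_j(y)=\cos\eta_j-\cos(\phi_jy-\eta_j),\qquad
\psi_j=\phi_j-\eta_j\in(1.88,\,3.1)\qquad(j=1,2).
\end{equation}
From $Be^{i\psi_j}=w_1e^{i\phi_j}+w_2$ we find
$s_j(1)=(w_1-w_2)(1-\cos\phi_j)/B>0$ and $s_j'(1)=w_1\phi_j\sin\phi_j/B$. Hence
\begin{equation}\label{q}
q_j\equiv\frac{s_j'(1)}{s_j(1)}=\frac{\phi_j\cot(\phi_j/2)}{1-\tau},
\qquad q_1>1,\qquad q_2<0.85 .
\end{equation}
Here we used that $\phi\cot(\phi/2)$ decreases, exceeds $0.676$ at $\phi=2.64$
and is below $0.406$ at $\phi=2.86$.

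{\em The atmospheric point.} Let $x_3=\theta/D$, where $\theta\in[2.2,2.45]$
will be fixed later, and let $u=r\theta<0.082$. We define $\eta_3$ by
$A_0(x_3)=|A_0(x_3)|e^{-i\eta_3}$, $|\eta_3|<\pi/2$. We have
\begin{equation}
0<\eta_3<\tan\eta_3\leq\frac{w_2u+w_3\sin2.2}{1-2w_3-w_2u^2/2}<0.051 .
\end{equation}
Thus $\psi_3=\theta-\eta_3$ lies in $(2.149,\,2.45)$ and $a=1/\sin\psi_3<1.57$.
We take $C_3=a/x_3$. Then $F_3'(D)=1$ and $C_3<D/(\theta\sin\theta)<0.65\,D$.

The function $p(y)=F_3(yd)/d=(a/u)[\cos\eta_3-\cos(uy-\eta_3)]$ satisfies
\begin{equation}\label{p}
p(0)=0,\quad p'(0)=-\sigma,\quad 0<p''<0.13,\quad p'''<0.001
\qquad(0\leq y\leq3/2),
\end{equation}
where $\sigma=a\sin\eta_3\in(0,\,0.081)$.

{\em Tangency at $\lambda=d$.} We put $C_j=c_jd$ for $j=1,2$ and
$S=c_1s_1+c_2s_2$. The conditions $F(d)=d$ and $F'(d)=1$ read
\begin{equation}\label{tang}
S(1)=1-p(1),\qquad S'(1)=1-p'(1).
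\end{equation}
From (\ref{p}) we have $-\sigma<p(1)<0.065$ and
$0<p'(1)-p(1)=\int_0^1yp''\,{\rm d}y<0.065$. The required values therefore obey
\begin{equation}\label{S1}
0.935<S(1)<1+\sigma,\qquad 0.93<S'(1)/S(1)<1 .
\end{equation}
By (\ref{q}) the last ratio lies strictly between $q_2$ and $q_1$. Hence the
linear system (\ref{tang}) has a unique solution, with $c_1,c_2>0$. It depends
continuously on $\theta$.

According to (\ref{trough}), $S$ reaches its absolute maximum
$S_*=\sum_jc_j(1+\cos\eta_j)$ at $y=1/r$. Further,
\begin{equation}
S_*-S(1)=\sum_{j=1,2}c_j(1+\cos\psi_j)
=\sum_{j=1,2}c_js_j'(1)\,\frac{\cot(\psi_j/2)}{\phi_j}
<\frac{\cot0.94}{2.4}\,S'(1).
\end{equation}
The last coefficient is below $0.31$. We also have $S(1)\leq2(c_1+c_2)$ and
$S_*\geq(1+\cos0.52)(c_1+c_2)$. Together with (\ref{S1}) this gives
\begin{equation}\label{Smax}
S_*<1.31\,(1+\sigma)<1.42,\qquad 0.46<c_1+c_2<0.77 .
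\end{equation}

{\em Tangency at $\lambda=D$.} Since $S'(1/r)=0$, we have $F'(D)=1$ for every
$\theta$. Moreover,
\begin{equation}
\frac{F(D)}{D}=rS_*+\frac{\cos\eta_3-\cos\psi_3}{\theta\sin\psi_3}.
\end{equation}
The fraction increases with $\psi_3$ and with $\cos\eta_3$. At $\theta=2.2$ the
right-hand side is less than $1.42/30+(\tan1.1)/2.2<0.95$. At $\theta=2.45$ it
exceeds $(\cos0.051-\cos2.399)/(2.45\sin2.399)>1.04$. By continuity we can fix
$\theta$ so that $F(D)=D$.

The function $h(\lambda)=\lambda-F(\lambda)$ now vanishes at $0$ and has double
zeros at $d$ and $D$. It remains to show that it is positive elsewhere.

{\em The region $\lambda\leq3d/2$.} For $H(y)=h(yd)/d$ we have
\begin{equation}
H''(y)=-p''(y)-\sum_{j=1,2}c_j\phi_j^2\cos(\phi_jy-\eta_j).
\end{equation}
We use (\ref{p}) and (\ref{Smax}) on three intervals.
\begin{itemize}
\item For $0\leq y\leq1/2$ the arguments $\phi_jy-\eta_j$ lie in
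$(-0.52,\,1.55)$. The cosines are positive, so $H''<0$.
\item For $1/2\leq y\leq1$ the arguments lie in $(0.68,\,3.1)$. Their sines
exceed $0.04$, so $H'''>-0.001+0.46\cdot2.4^3\cdot0.04>0$.
\item For $1\leq y\leq3/2$ the arguments lie in $(1.88,\,4.65)$. Their cosines
are below $-0.06$, so $H''>-0.13+0.46\cdot2.4^2\cdot0.06>0$.
\end{itemize}
Thus $H''$ changes sign exactly once, at some $y_*\in(1/2,1)$. On $[y_*,3/2]$
the function $H$ is strictly convex and $H(1)=H'(1)=0$, so it is positive except
at $y=1$. On $[0,y_*]$ it is concave with $H(0)=0$ and $H(y_*)>0$, so it is
positive except at $y=0$.

{\em The region $\lambda\geq3d/2$.} Here we use
\begin{equation}
h(\lambda)\geq K(\lambda)\equiv\lambda-F_3(\lambda)-S_*d,\qquad K(D)=K'(D)=0 .
\end{equation}
From (\ref{p}) and (\ref{Smax}) we find
\begin{equation}\label{Kleft}
K(3d/2)/d>1.5\,(1+\sigma)-0.065\cdot2.25-1.31\,(1+\sigma)>0 .
\end{equation}
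The function $K$ is strictly convex for $\pi/2\leq\lambda x_3-\eta_3\leq3\pi/2$.
This interval contains $D$ in its interior, so $K>0$ there except at $D$.
Between $3d/2$ and the left end of this interval $K$ is concave and positive at
both ends, hence positive. To the right of the interval we have
$\lambda>3\pi D/(2\theta)>1.9\,D$, whereas for all $\lambda$
\begin{equation}
F(\lambda)\leq F(D)+C_3(1+\cos\psi_3)
=D\Big[1+\frac{\cot(\psi_3/2)}{\theta}\Big]
<D\Big[1+\frac{\cot1.074}{2.2}\Big]<\frac54D .
\end{equation}
This completes the proof of (\ref{goal}).

{\em The bound and the case of equality.} For the reference spectrum
(\ref{dual}) is an equality and $\av{F}_0=m_{\rm NO}^2$. Subtracting this
equality from (\ref{dual}) and using (\ref{goal}) we obtain (\ref{main}).

Suppose that $P(x_j)\leq P_0(x_j)$ for all $j$ and that $m_\beta=m_{\rm NO}$.
Then all the inequalities used are equalities. From $\av{h}=0$ it follows that
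$\nu_e$ contains only the squared masses $0,d,D$. Equality in (\ref{dual}),
together with $P(x_3)=P_0(x_3)$, gives $A(x_3)=A_0(x_3)$. The points $1$,
$e^{-iu}$ and $e^{-i\theta}$ are not collinear, so this equation fixes the three
weights. The statement is proved.

For the values (\ref{fit}) the intervals (\ref{win}) are approximately
\begin{equation}
L/E=12.8\mbox{--}14.1,\qquad 15.3\mbox{--}16.6,\qquad
0.346\mbox{--}0.385~~{\rm km/MeV}.
\end{equation}
The first two correspond to energies of 3.2--4.1 MeV at JUNO (52.5 km). The
third corresponds to about 4.4 MeV in the far hall of Daya Bay (1.6 km).

The truncation in (\ref{main}) shows that the guaranteed mass cannot be supplied
by heavy states with tiny mixing, which would be invisible at the endpoint. In
fact, let $P(x_j)\leq P_0(x_j)$ and $\epsilon^2\geq\Lambda=5D/4$. The function
$f(\lambda)=\epsilon^3-(\epsilon^2-\lambda)_+^{3/2}$ is concave and
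non-decreasing, with $f(0)=0$. Hence
\begin{equation}
\frac{f(\Lambda)}{\Lambda}\min(\lambda,\Lambda)\leq f(\lambda)\leq
\frac32\epsilon\lambda,\qquad
f(\Lambda)\geq\frac32\epsilon\Lambda\Big(1-\frac{\Lambda}{2\epsilon^2}\Big),
\end{equation}
where the second inequality follows from $\sqrt{1-z}\geq1-z$. For the deficit of
electrons we then obtain from (\ref{main})
\begin{equation}\label{deficit}
\epsilon^3-N(\epsilon)\geq\Big(1-\frac{5D}{8\epsilon^2}\Big)
\big[\epsilon^3-N_0(\epsilon)\big].
\end{equation}
With the values (\ref{fit}) and $\epsilon\geq0.2$ eV, this is at least 96\% of
the normal-ordering deficit.

\begin{center}
{\bf III. Two event rates}
\end{center}

An experiment measures averages of $P$. Let $\rho(x)$ be the normalized
distribution of the true $x$ expected for an event sample in the absence of
oscillations. It includes the flux, the cross section and the detector
response. The sample is characterized by its rate ratio
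$R=\int\rho P\,{\rm d}x$ and its mean $\bar x=\int\rho\,x\,{\rm d}x$.

{\em Let every value of $x$ in a sample $s$ be at least 30 times larger than
every value of $x$ in a sample $a$. Then for any number of neutrinos and any
ordering of their masses}
\begin{equation}\label{two}
m_\beta^2\geq1.34\,\frac{\cos0.04-\sqrt{R_a}}{\bar x_a}
+1.56\,\frac{\cos0.3-\sqrt{R_s}}{\bar x_s}.
\end{equation}

For $b>1$ and $0\leq\eta<\pi/2$ let us consider
$G_{b,\eta}(v)=v-b\,[\cos\eta-\cos(v-\eta)]$ on $v\geq0$. This function vanishes
at $v=0$ and tends to $+\infty$. Its interior local minima have the values
$\Gamma+2\pi n$, $n\geq0$, where
\begin{equation}
\Gamma(b,\eta)=\eta+\pi-\arcsin(1/b)-\sqrt{b^2-1}-b\cos\eta .
\end{equation}
Therefore
\begin{equation}\label{Gmin}
G_{b,\eta}(v)\geq\min\big(G_{b,\eta}(v_0),\,\Gamma(b,\eta)\big)\qquad
(v\geq v_0\geq0).
\end{equation}
We need two values:
\begin{equation}
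\begin{aligned}
\Gamma(1.59,\,0.3)&\simeq3.4416-0.6802-1.2362-1.5190>0.005,\\
\Gamma(1.34,\,0.04)&\simeq3.1816-0.8424-0.8920-1.3389>0.107.
\end{aligned}
\end{equation}

Let $x_s\geq30x_a$. In (\ref{F}) we take two terms, with $C_a=1.34/x_a$,
$\eta_a=0.04$ and $C_s=1.56/x_s$, $\eta_s=0.3$. By (\ref{Gmin}) with $v_0=0$ we
have $G_{1.59,\,0.3}\geq0$. Hence
\begin{equation}\label{Fs}
F_s(\lambda)\leq\frac{1.56}{1.59}\,\lambda\leq0.9812\,\lambda,
\qquad\mbox{and also}\qquad
F_s(\lambda)\leq\frac{3.12}{x_s}\leq\frac{0.104}{x_a}.
\end{equation}
On the other hand, $\lambda-F_a(\lambda)=G(v)/x_a$ with $v=\lambda x_a$ and
$G=G_{1.34,\,0.04}$. For $v\leq0.107$ Taylor's formula gives
\begin{equation}
G(v)\geq v\,(1+1.34\sin0.04-0.67\,v)\geq0.9818\,v .
\end{equation}
For $v\geq0.107$ we then find $G(v)\geq0.105$ from (\ref{Gmin}). In both cases
(\ref{Fs}) shows that $F_a+F_s\leq\lambda$.

From (\ref{dual}) we obtain (\ref{two}) for samples concentrated at the points
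$x_a$ and $x_s$. We now average this inequality over $x_a$ and $x_s$ with the
probability densities $x\rho(x)/\bar x$. The factors $1/x$ cancel, and
$\int\rho\sqrt P\,{\rm d}x\leq\sqrt R$. This proves (\ref{two}) in general.

Only upper bounds on the rates enter (\ref{two}). The rate ratio in a near
detector cannot exceed one, so the far-to-near ratio
$R_{\rm far}/R_{\rm near}$ is an upper bound on $R_{\rm far}$. Thus {\em the
absolute reactor flux is not needed}.

Matter effects can be included for any $n_s$. In rock the neutron density is
less than twice the electron density $n_e$. The potentials of all active and
sterile neutrinos then lie in an interval of length $\sqrt2G_Fn_e$. Subtracting
its midpoint changes only an overall phase. The norm of the difference of two
unitary evolution operators is at most the integral of the norm of the
difference of their Hamiltonians. Therefore
\begin{equation}\label{mat}
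\Big|\sqrt{P_{\rm mat}}-\sqrt P\,\Big|\leq\xi\equiv
\frac{G_F}{\sqrt2}\int n_e\,{\rm d}L\simeq2.5\cdot10^{-4}\,\frac{L}{\rm km},
\end{equation}
where the number refers to a density of 2.6 g/cm$^3$. The bounds (\ref{main})
and (\ref{two}) hold in matter if $\xi$, averaged over the sample, is added to
each measured $\sqrt P$ or $\sqrt R$.

As an illustration let us take narrow samples at $L/E=0.37$ and $14.5$ km/MeV,
with $R_a=0.928$ and $R_s=0.19$. These rates lie slightly above the values
$0.927$ and $0.184$ given by (\ref{fit}), the fast oscillation being averaged in
the second case. From (\ref{two}) we find
\begin{equation}\label{num}
m_\beta^2\geq(5.12+2.20)\cdot10^{-5}~{\rm eV}^2,\qquad
m_\beta\geq8.55~{\rm meV}.
\end{equation}
With the correction (\ref{mat}) the bound is about 8.5 meV.

Neither point alone can give as much. Two levels with masses $0$ and $m$, upper
weight $0.0217$ and $m^2x_a=2.35$, have $P(x_a)<0.928$ and $m_\beta<7.4$ meV.
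With upper weight $0.304$ and $m^2x_s=2.73$ they have $P(x_s)<0.19$ and
$m_\beta<4.8$ meV. The optimal one-point bound (\ref{HS}) therefore stays below
7.4 meV for these rates.

To sum up, the three-neutrino minimum of $m_\beta$ follows from the size of the
reactor deficits alone. No set of sterile neutrinos can produce the same
deficits at the three points (\ref{win}) with a smaller effective mass.

\section{Future perspectives}

Three questions remain open.

\begin{center}
{\bf I. What confidence limit follows from the binned data?}
\end{center}

The number (\ref{num}) is an illustration based on published central values. We
have not performed a fit, and it has no confidence level. The inequality
(\ref{two}) is monotonic in $R_a$ and $R_s$. Any joint upper confidence limit on
two measured rates therefore gives a lower limit on $m_\beta$ with at least the
same coverage, without a scan over sterile parameters.

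\begin{center}
{\bf II. Is the bound for the inverted ordering also model independent?}
\end{center}

For three neutrinos the inverted ordering gives $m_\beta\gtrsim48$ meV
\cite{P8}. This value cannot follow from vacuum survival alone. The reflection
$m_k^2\to m_{\max}^2-m_k^2$ preserves $P(x)$ and maps the inverted spectrum of
\cite{JUNO} to one with $m_\beta\simeq10.3$ meV. A model independent proof would
need further information, such as the matter effect in the Sun.

\begin{center}
{\bf III. Can the cosmological mass be bounded in the same way?}
\end{center}

For three neutrinos the sum of the masses equals
$\sum_{l=e,\mu,\tau}\sum_k|U_{lk}|^2m_k$. Under the assumption of part I of
Section 3, the last inequality in (\ref{cor}) bounds the electron term of this
expression from below by 3.6 meV for any $n_s$. For $\nu_\mu$ and $\nu_\tau$ the
lightest state has weight below $1/2$, and the expansion (\ref{inv}) is not
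available. We have no sharp bound for these two terms.

\end{document}
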